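\documentclass[aps,pre,onecolumn,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Veff}{V_{\rm eff}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Exact gapped phase and continuously varying critical exponents\\ at the eigenvalue density transition of the $\gamma$-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\gamma$-ensembles are log-gases on the half line with pair factor $|x-y||x^\theta-y^\theta|^\gamma$. Yadav, Alam, Muttalib and Wang found numerically, at $\theta=1.2$, that lowering $\gamma$ can open a gap at the origin, and attributed this to a nonmonotonic effective potential. We solve the gapped phase exactly for all $\theta>1$, $\gamma>0$ and all convex potentials, and use the solution to describe the transition. Let $s_1<s_2$ be the first two positive zeros of $\cot\pi s+\gamma\cot(\pi s/\theta)$. For convex polynomial potentials the gap opens with exponent $1/(s_2-s_1)$, the free energy has a singularity of order $2s_2/(s_2-s_1)$, and the density near the gap has a universal profile. The order varies continuously and always exceeds three. For $V(x)=x^2-\rho x$, lowering $\gamma$ favors the gap if $\theta<2$, opposes it if $\theta>2$, and does not move the threshold if $\theta=2$. We also prove that an increasing potential has an increasing effective potential whenever $\gamma<1$, contrary to the earlier numerical finding.
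\end{abstract}

\maketitle

\section{Introduction}

The $\gamma$-ensembles were proposed in \cite{YAMW20} as a toy model for the transmission eigenvalues of a three-dimensional disordered conductor. They consist of $N$ points $x_i\ge0$ with joint probability distribution
\be
p(\{x_i\})\propto\prod_{i=1}^N e^{-NV(x_i)}\prod_{i<j}|x_i-x_j|\,|x_i^\theta-x_j^\theta|^\gamma,\qquad \theta>1,\quad\gamma>0 .
\label{jpd}
\ee
The case $\gamma=1$ is the Muttalib-Borodin (MB) ensemble \cite{Muttalib,Borodin}. The large-$N$ density $\sigma$ determines the conductance per channel,
\be
g=\int_0^\infty\frac{\sigma(x)}{\cosh^2\sqrt x}\,dx ,
\label{g}
\ee
so it matters whether the support of $\sigma$ reaches the origin (hard edge) or stays away from it (soft edge).

Yadav, Alam, Muttalib and Wang \cite{YAMW21} studied this question by solving a Riemann-Hilbert problem numerically. For $\theta=1.2$ and $V=x^2-2.35x$ they saw a gap open as $\gamma$ was lowered from $0.6$ to $0.5$. They explained it through the effective potential, the potential for which the MB ensemble has the same density. They reported that this potential develops a minimum near the origin for $\gamma<1$, even when $V$ is increasing.

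Exact results on the gapped phase are available along special lines of the $(\theta,\gamma)$ plane. For $\gamma=1$, Claeys and Romano \cite{CR} constructed the one-interval densities and found the transition for $V=x^2-\rho x$. Wang and Xu \cite{WX} obtained the local correlations at that transition for integer $\theta$. Two-edge problems with $\gamma=1$ are also treated in \cite{BGK,Wang26}. For $\theta=2$, Eq.~(\ref{jpd}) has the interaction of the $O(n)$ matrix model with $n=-2\gamma/(1+\gamma)$, which is solved by elliptic functions and has $n$-dependent exponents \cite{EZ,EK}. Away from these lines we know of no published exact description of the gapped phase, or of the way in which the gap opens. We obtain both, in three steps.

First, we give the density on a support $[a,b]$ with $a>0$ as an explicit series, for all $\theta$ and $\gamma$ (Theorem 1). We also show that the reported behavior of the effective potential must be reversed: the minimum is absent for $\gamma<1$ and present for $\gamma>1$ (Theorem 2).

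Second, we determine the transition. For the quadratic potential, the direction in which $\gamma$ drives it changes at $\theta=2$ (Theorem 3). Our main result, Theorem 4, gives the critical exponents, their amplitudes and the critical density profile for every convex polynomial potential. A log-gas meeting a hard wall normally has a third-order transition \cite{MS,CFLV}. Here the order is always larger than three, and every such value occurs.

Third, we bound the singular part of the conductance, and extend the solution to arbitrary convex potentials (Theorem 5). This covers the phenomenological potential of \cite{YAMW21}.

The tools have precedents. Forrester, Liu and Zinn-Justin \cite{FLZ} solved hard-edge MB problems by Wiener-Hopf factorization. We use the same routine step as a starting point. We then couple two one-edge solutions, as Kuznetsov, Kyprianou and Pardo \cite{KKP} do, following Rogozin, for L\'evy processes entering an interval. The edges are fixed by a version of the Mhaskar-Saff functional \cite{ST}, and Theorem 5 adapts a formula of Buyarov and Rakhmanov \cite{BR}.

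Section~\ref{sec2} presents the solution and Sec.~\ref{sec3} the effective potential. Section~\ref{sec4} treats the transition and Sec.~\ref{sec5} the conductance. We conclude in Sec.~\ref{sec6}. The longer proofs are in Appendices \ref{appA}--\ref{appD}.

\section{The equilibrium problem and its exact solution}\label{sec2}

Put $\kappa=1+\gamma\theta$ and
\be
L(x,y)=\ln|x-y|+\gamma\ln|x^\theta-y^\theta|,\qquad U^\nu(x)=\int L(x,y)\,d\nu(y),\qquad I(\nu)=-\tfrac12\int U^\nu d\nu .
\ee
The free energy $E$ is the minimum of $\mathcal E(\nu)=I(\nu)+\int V d\nu$ over probability measures on $[0,\infty)$. We use two standard facts. They follow from the classical theory \cite{ST}, applied to $\nu$ and to its image under $x\mapsto x^\theta$; see also \cite{BLTW,YAMW20}.
\begin{itemize}
\item $I(\nu)>0$ for every nonzero, compactly supported signed measure of mass zero and finite energy.
\item Let $V$ be continuous, with $V(0)=+\infty$ allowed, and let $V(x)/\ln x\to\infty$ as $x\to\infty$. Then there is a unique minimizer $\mu$. Its support is compact, $U^\mu$ is continuous, and $\mu$ is characterized by the existence of a constant $\ell$ with
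\be
U^\mu-V=\ell\ \text{ on the support of }\mu,\qquad U^\mu-V\le\ell\ \text{ elsewhere}.
\label{EL}
\ee
The same holds when $[0,\infty)$ is replaced by a compact interval.
\end{itemize}

The function $L(\cdot,y)$ is strictly concave on each side of $y$. Indeed $y^\theta-x^\theta$ is concave for $x<y$, and for $x>y$ the derivative $\theta/\{x[1-(y/x)^\theta]\}$ of the second logarithm decreases. For convex $V$, the function $U^\mu-V$ is therefore strictly concave off the support. By Eq.~(\ref{EL}), the support is a single interval and the inequality is strict outside it.

Let $\omega_{a,b}$ be the minimizer on $[a,b]$ for $V=0$, and let $\Lambda_{a,b}$ be its constant in Eq.~(\ref{EL}). Its support is an interval, and its potential increases strictly away from that interval. So the support is all of $[a,b]$, and the potential exceeds $\Lambda_{a,b}$ outside. Define
\be
F(a,b)=\Lambda_{a,b}-\int V d\omega_{a,b}.
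\label{Fdef}
\ee
The symmetry of $L$ gives
\be
\ell-F(a,b)=\int(\ell+V-U^\mu)\,d\omega_{a,b}+\int(U^{\omega_{a,b}}-\Lambda_{a,b})\,d\mu\ \ge0 .
\label{MS}
\ee
For convex $V$, both integrals vanish exactly when $[a,b]$ is the support of $\mu$. Thus the edges are the unique maximizer of $F$, and the maximum is $\ell$.

The solution is built from the function
\be
K(z)=\pi\left[\cot\pi z+\gamma\cot(\pi z/\theta)\right].
\ee
Its positive poles $1=p_1<p_2<\cdots$ are the distinct numbers of the form $n$ or $n\theta$, with $n=1,2,\dots$. Its positive zeros interlace with them, $0<s_1<p_1<s_2<p_2<\cdots$. Appendix~\ref{appA} shows that
\be
\Phi(z)=\prod_{j\ge1}\frac{1+z/p_j}{1+z/s_j}=\sum_{j\ge1}\frac{r_j}{z+s_j},\qquad zK(z)=\frac{\kappa}{\Phi(z)\Phi(-z)},
\label{Phi}
\ee
with $r_j>0$. We write $h_j=s_j\Phi(s_j)$ and $\eta_j=r_j/h_j$. The $h_j$ increase with $j$, and comparing residues in Eq.~(\ref{Phi}) gives $r_j=\kappa/[h_j|K'(s_j)|]$.

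For a polynomial $V=\sum_{m=1}^d c_mx^m$ and $b>0$, set $w_m=c_mb^m\Phi(m)$ and
\be
P_b(z)=1-\frac z\kappa\sum_m\frac{m\,w_m}{z+m},\qquad F_0(b)=\kappa\ln b+\kappa\Phi'(0)-\sum_m w_m .
\label{P}
\ee
For $\eps=a/b\in[0,1)$, define
\be
A_{jk}=\frac{r_j}{\Phi(s_k)(s_j+s_k)},\qquad T_{jk}=\eps^{s_j}A_{jk},\qquad e_j=\eps^{s_j}\frac{r_j}{s_j}P_b(-s_j).
\ee
Each column of $A$ sums to one, so $T$ has norm at most $\eps^{s_1}<1$ on $\ell^1$. The vectors
\be
u=e+T^2e+T^4e+\cdots,\qquad v=Tu
\label{uv}
\ee
are therefore given by geometrically convergent series. Let $\nu_{a,b}$ be the signed measure on $(a,b)$ whose density is given by
\begin{align}
x\,\sigma(x)&=\sum_j s_j\left[u_j\,(x/a)^{s_j}+v_j\,(b/x)^{s_j}\right] &&(a>0),\label{soft}\\
x\,\sigma(x)&=\sum_j r_jP_b(-s_j)\,(x/b)^{s_j} &&(a=0).\label{hard}
\end{align}
When $V$ is convex with $c_d>0$, the function $F_0$ is strictly concave (Appendix~\ref{appB}). We call its maximizer $b_0$, and put
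\be
\tau=-P_{b_0}(-s_1).
\ee

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\theta>1$ and $\gamma>0$.}

\emph{(i) For every polynomial $V$ and $0\le a<b$, the measure $\nu_{a,b}$ has mass one and potential $V+F(a,b)$ on $[a,b]$, where}
\be
F(a,b)=F_0(b)-\kappa\sum_j v_j/h_j .
\label{F}
\ee
\emph{For $V=0$ these formulas give $\omega_{a,b}$ and $\Lambda_{a,b}$.}

\emph{(ii) If $V$ is convex and $c_d>0$, then $\mu=\nu_{a,b}$ at the unique maximizer of Eq.~(\ref{F}). There is a gap, $a>0$, if and only if $\tau>0$. Otherwise $\mu=\nu_{0,b_0}$.}

\emph{(iii) Let $V=V_0-\rho x$ with $V_0$ a convex polynomial of degree at least two. Then $\tau$ has exactly one zero $\rho_c$ as a function of $\rho$, and $\partial_\rho\tau>0$. At $\rho=\rho_c$ the number $R=P_{b_0}(-s_2)$ is positive.}

\medskip
The proof is in Appendix~\ref{appB}.

\section{The effective potential}\label{sec3}

The MB ensemble with potential $\Veff$ is required to have equilibrium measure $\mu$. By Eq.~(\ref{EL}) with $\gamma=1$, this fixes $\Veff$ on the support up to a constant:
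\be
\Veff=2U_1+W,\qquad U_1(x)=\int\ln|x-y|\,d\mu(y),\qquad W(x)=\int\ln\frac{x^\theta-y^\theta}{x-y}\,d\mu(y).
\ee

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\theta>1$ and let $V$ be nondecreasing. If $\gamma<1$, then $\Veff$ is strictly increasing on the support. If $\gamma>1$ and $V$ is a convex polynomial, then the support is $[0,b_0]$ and $\Veff$ attains its minimum in the interior.}

\medskip
\emph{Proof.} On the support, $V+\ell=(1+\gamma)U_1+\gamma W$. Eliminating $U_1$ gives
\be
\Veff=\frac{2}{1+\gamma}\,V+\frac{1-\gamma}{1+\gamma}\,W+\text{const}.
\label{Veff}
\ee
The quotient inside $W$ is the slope of a chord of the strictly convex function $x^\theta$, so it increases strictly with $x$. This proves the first statement.

For the second, Eq.~(\ref{P}) gives, with $b=b_0$,
\[
-\tau=1+\frac{s_1}{\kappa}\int\!\!\int_0^1 bxt\,V'(bxt)\,t^{-s_1-1}dt\,d\omega_{0,1}(x)>0,
\]
because $\Phi(m)$ is the $m$th moment of $\omega_{0,1}$. Hence there is no gap, and $\sigma(x)$ behaves like a positive multiple of $x^{s_1-1}$ near zero. The $x$-derivative of the integrand of $W$ is positive and tends to $1/y$ as $x\to0$. By Fatou's lemma $W'(x)\to\infty$, since $\int d\mu(y)/y=\infty$. Thus $\Veff'(x)\to-\infty$ as $x\to0$ when $\gamma>1$. On the other hand, $U^\mu$ (Appendix~\ref{appB}) and $W$ are $C^1$ on $(0,\infty)$, and so is $2U_1+W$. Its derivative is at least $(1+\theta)/x$ for $x>b_0$. Therefore $\Veff'(b_0)>0$. $\square$

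\medskip
The minima reported in Sec.~III of \cite{YAMW21}, for $V=2x$ and $V=0.2x^2$ with $\gamma<1$, therefore cannot belong to the exact solution. The gap observed there is real, as we show next. Equation (\ref{Veff}) shows two competing effects of lowering $\gamma$. The first term deepens any well that $V$ already has, while the second pulls eigenvalues toward the origin.

\section{Hard-edge to soft-edge transition}\label{sec4}

\subsection{The phase boundary}

Which effect wins depends on $\theta$. The following result is proved in Appendix~\ref{appC}.

\medskip\noindent\textbf{Theorem 3.} \emph{For $V=x^2-\rho x$ there is a gap if and only if $\rho>\rho_c(\gamma,\theta)$, where}
\be
\ln\frac{\rho_c}{2}=-\frac1\pi\int_0^\infty\arctan\!\left[\frac{\gamma\,\sin(2\pi/\theta)\,\tanh\pi t}{\cosh(2\pi t/\theta)-\cos(2\pi/\theta)+\gamma\,\tanh\pi t\,\sinh(2\pi t/\theta)}\right]\frac{dt}{t(1+t^2)} .
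\label{rhoc}
\ee
\emph{As $\gamma$ runs from $0$ to $\infty$:}
\begin{itemize}
\item \emph{for $1<\theta<2$, $\rho_c$ increases from $2$ to $\infty$, with $\partial_\gamma\rho_c>0$;}
\item \emph{for $\theta=2$, $\rho_c=2$ identically;}
\item \emph{for $\theta>2$, $\rho_c$ decreases from $2$ to $0$, with $\partial_\gamma\rho_c<0$.}
\end{itemize}

So for $1<\theta<2$ and any $\rho>2$ there is exactly one critical value $\gamma_c$, and the gap is open for $\gamma<\gamma_c$. For $\theta>2$ and $0<\rho<2$ there is again exactly one, but the gap is open for $\gamma>\gamma_c$. In no other case does varying $\gamma$ cause a transition.

At $\gamma=1$ the threshold is the known value $\sqrt{8/\theta}$ \cite{CR,WX}. Since $2<2.35<\sqrt{8/1.2}$, the example of \cite{YAMW21} has a unique $\gamma_c$, and it lies in $(0,1)$.

\subsection{Critical behavior}

Let $E_0=\mathcal E(\nu_{0,b_0})$. It equals $E$ for $\tau\le0$ and is real analytic in $(\gamma,\rho)$ across the transition; see Eq.~(\ref{E0}). The singular part of the free energy is thus $E-E_0$. Define
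\be
\zeta=\frac1{s_2-s_1},\qquad \alpha=\frac{2s_2}{s_2-s_1}=2+2s_1\zeta .
\ee

\medskip\noindent\textbf{Theorem 4.} \emph{Let $\theta>1$ and $V=V_0-\rho x$, where $V_0$ is any convex polynomial of degree at least two. Let $(\gamma,\rho)$ approach a point of the critical curve with $\gamma>0$ from the gapped side, so that $\tau\downarrow0$. Then}
\be
a\sim b_0\left(\frac{\eta_1\tau}{\eta_2R}\right)^{\zeta},\qquad
E-E_0\sim\frac{\kappa\,\eta_1^2(s_2-s_1)^2}{4s_1s_2(s_1+s_2)}\left(\frac{\eta_1}{\eta_2R}\right)^{2s_1\zeta}\tau^{\alpha}.
\label{main}
\ee
\emph{With $\xi=\eta_1\tau(a/b_0)^{s_1}$, and for each $y>1$,}
\be
\frac{ay\,\sigma(ay)}{\xi}\ \longrightarrow\ h_2\,y^{s_2}-h_1\,y^{s_1}-(s_2-s_1)\sum_j\frac{r_js_j\,y^{-s_j}}{(s_j+s_1)(s_j+s_2)} .
\label{profile}
\ee
\emph{The exponents and the limit (\ref{profile}) do not depend on $V_0$. They satisfy $\zeta>1$ and $\alpha>3$.}

\medskip
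The proof is in Appendix~\ref{appD}. Its main step is that, for small $\eps$, Eq.~(\ref{F}) reduces to the Landau form
\be
F(\eps b_0,b_0)-F_0(b_0)=\kappa\eta_1\left[\frac{\eta_1\tau\,\eps^{2s_1}}{2s_1}\,[1+o(1)]-\frac{\eta_2R\,\eps^{s_1+s_2}}{s_1+s_2}\,[1+o(1)]\right],
\label{landau}
\ee
in which the second coefficient has a fixed sign because $V$ is convex.

By Theorem 1(iii), $\tau$ is asymptotically proportional to $\rho-\rho_c$ at fixed $\gamma$. For the quadratic potential with $\theta\ne2$, Theorem 3 makes it asymptotically proportional to $|\gamma-\gamma_c|$ at fixed $\rho$. Since $|\gamma-\gamma_c|\ln\tau\to0$, the exponents may be evaluated at $\gamma_c$. The transition driven by $\gamma$ therefore obeys
\be
a\sim\text{const}\times|\gamma-\gamma_c|^{\zeta},\qquad E-E_0\sim\text{const}\times|\gamma-\gamma_c|^{\alpha}.
\ee

Three special cases can be compared with earlier work.
\begin{itemize}
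\item For $\gamma=1$, $s_1=\theta/(1+\theta)$ and $s_2=2s_1$. Then $\zeta=(1+\theta)/\theta$, the exponent that appears in the soft-edge limit of the kernel of \cite{WX}, and $\alpha=4$ for every $\theta>1$.
\item For $\theta=2$, $s_{1}=1-\chi$ and $s_2=1+\chi$, where $\cos\pi\chi=\gamma/(1+\gamma)$ and $0<\chi<1/2$. Then $\alpha=1+1/\chi$ takes every value in $(3,\infty)$. Such dependence on the coupling is familiar from the $O(n)$ model \cite{EZ,EK}.
\item Setting $\gamma=0$ formally, with $V=x^2-\rho x$, gives $s_1=1/2$, $s_2=3/2$, $\eta_1=1$, $\eta_2=1/4$, $b_0=2$, $R=16$ and $\tau\sim\rho-2$. Equation (\ref{main}) becomes $a\sim(\rho-2)/2$ and $E-E_0\sim(\rho-2)^3/24$. These are the edge of the semicircle and the usual third-order law \cite{MS}.
\end{itemize}

\section{Conductance and the phenomenological potential}\label{sec5}

In the setting of Theorem 4, Appendix~\ref{appD} also shows that
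\be
\int\varphi\,d\mu-\int\varphi\,d\nu_{0,b_0}=O(\tau^{\alpha-1})
\label{lin}
\ee
for every Lipschitz function $\varphi$. This applies to the conductance (\ref{g}). Since $\alpha-1>2$, the conductance departs from the continuation of its hard-edge expression by only $o(\tau^2)$. The opening of the gap does not by itself produce a sharp drop in $g$.

For disordered conductors, Ref.~\cite{YAMW21} uses Eq.~(\ref{jpd}) with the potential
\be
V(x)=\Gamma x-\tfrac12\ln\sinh2\sqrt x,\qquad\Gamma>0 .
\label{phen}
\ee
It is convex, because $\sinh2\sqrt x=2\sqrt x\prod_{n\ge1}[1+4x/(\pi n)^2]$. The next result expresses its density through the quantities $\omega_{a,b}$ and $\Lambda_{a,b}$ of Theorem 1(i).

\medskip\noindent\textbf{Theorem 5.} \emph{Let $V$ be convex and satisfy the conditions above Eq.~(\ref{EL}). For $0<t\le1$, let $(a_t,b_t)$ be the unique maximizer of $t\Lambda_{a,b}-\int V d\omega_{a,b}$. Then}
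\be
\mu=\int_0^1\omega_{a_t,b_t}\,dt .
\label{BRf}
\ee

\emph{Proof.} Let $\mu_t$ and $\ell_t$ be the minimizer and the constant for the potential $V/t$. By Eq.~(\ref{MS}), the maximizer is unique and the maximum is $t\ell_t$. Put $E_t=\min_\nu[t^2I(\nu)+t\int Vd\nu]$. The function $E_t/t$ is concave, is bounded as $t\to0$, and has derivative $I(\mu_t)$ almost everywhere. Hence $dE_t/dt=2tI(\mu_t)+\int Vd\mu_t=-t\ell_t$, and
\[
E=-\int_0^1t\ell_t\,dt .
\]
Neither this identity nor the inequality in Eq.~(\ref{MS}) uses convexity of $V$. Apply both to $V+\lambda\varphi$, with $\varphi$ bounded and continuous, keeping the intervals $[a_t,b_t]$. This gives $E(V+\lambda\varphi)\le E(V)+\lambda\int\varphi\,d\tilde\mu$ for all real $\lambda$, where $\tilde\mu$ is the right side of Eq.~(\ref{BRf}). Because the minimizer is unique, $E(V+\lambda\varphi)$ has derivative $\int\varphi\,d\mu$ at $\lambda=0$. Hence $\mu=\tilde\mu$. $\square$

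\medskip
By Eq.~(\ref{EL}), $V$ is bounded on the support. The potential (\ref{phen}) diverges at the origin, so it has a gap for every $\Gamma$ and $\gamma$. The rapid change of $g$ found for it in \cite{YAMW21} takes place entirely inside the gapped phase.

\section{Summary and conclusion}\label{sec6}

We have solved the gapped phase of the $\gamma$-ensembles with convex potentials for all $\theta>1$ and $\gamma>0$. For polynomial potentials, the exponents of the hard-edge to soft-edge transition are fixed by two roots of a trigonometric equation, and its order exceeds three. The transition observed in \cite{YAMW21} exists and is unique, but lowering $\gamma$ opens the gap of the quadratic model only for $\theta<2$. For $\gamma<1$, an increasing potential never gives a nonmonotonic effective potential.

All these statements concern the limit $N\to\infty$. We have not treated nonconvex potentials, the local statistics in the critical window, or the $\sinh^2\sqrt x$ interaction that the power $x^\theta$ is meant to imitate.

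\appendix

\section{One-edge solutions}\label{appA}

\subsection{The factor $\Phi$}

We have $\im K<0$ in the upper half plane, and $K$ decreases from $+\infty$ to $-\infty$ between consecutive real poles. Its zeros are therefore real and simple, and interlace with the poles. In particular $(j-1)/2<s_j<j$, and no $s_j$ is an integer. The function $zK(z)$ is a ratio of even entire functions of exponential type and equals $\kappa$ at $z=0$. Hadamard's theorem in the variable $z^2$ gives the second identity in Eq.~(\ref{Phi}).

We use Lemma 1 of \cite{KKP}: for any interlacing sequences $0<s_1<p_1<s_2<\cdots$ tending to infinity, the product in Eq.~(\ref{Phi}) equals $r_0+\sum_jr_j/(z+s_j)$ with $r_0\ge0$ and all $r_j>0$. Such a product is thus the Mellin transform $\int x^zd\nu$ of a probability measure on $[0,1]$. It also has positive real part, at least $r_1\re(z+s_1)^{-1}$, for $\re z>-s_1$. In our case
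\be
|\Phi(it)|^{-2}=\frac{\pi t}{\kappa}\left[\coth\pi t+\gamma\coth(\pi t/\theta)\right],
\ee
so $r_0=0$. The Phragm\'en-Lindel\"of principle gives
\be
|\Phi(z)|\asymp(1+|z|)^{-1/2}
\label{growth}
\ee
for $\re z\ge0$. The identity for $zK(z)$ extends this to $\re z\ge-\delta$, for any fixed $0<\delta<s_1$. Poisson's formula then reads
\be
\ln\Phi(z)=\frac{2z}{\pi}\int_0^\infty\frac{\ln|\Phi(it)|}{z^2+t^2}\,dt,\qquad\re z>0 .
\ee
It follows that $\Phi'(0)$, the values $\Phi(z)$ for $z>0$, and each $r_j$ are real analytic in $\gamma$, as is each $s_j$.

Let $\omega$ be the measure with density $\sum_jr_jx^{s_j-1}$ on $(0,1)$, whose Mellin transform is $\Phi$. Since $\sum_jr_je^{-s_jt}\le\Phi(1/t)/t$, this density is $O(x^{s_1-1}(1-x)^{-1/2})$. It lies in $L^p$ for some $p>1$. All the signed measures below are locally in $L^p$ and have power tails, so their potentials are continuous and their energies finite.

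We also need
\be
s_1>\tfrac12,\qquad s_2-s_1<1,\qquad\text{hence}\quad s_2-s_1<2s_1 .
\label{ineq}
\ee
The first holds because $K>0$ on $(0,1/2]$. The second is clear if $s_1+1\ge p_2$. Otherwise $s_1+1<\theta$, and $K(s_1+1)<K(s_1)=0$ because $\cot(\pi z/\theta)$ decreases on $(0,\theta)$. This again gives $s_2<s_1+1$.

\subsection{Potentials}

Write $L(x,y)=\kappa\ln x+k(y/x)$ with $k(t)=\ln|1-t|+\gamma\ln|1-t^\theta|$. For $0<\re z<1$ one has $\int_0^\infty t^{-z-1}k(t)\,dt=K(z)/z$. Suppose that $\nu$ has Mellin transform $\Phi(z)P(z)$, where $P$ is rational, bounded at infinity and regular for $0\le\re z\le\delta$. Fubini's theorem, Mellin inversion and Eq.~(\ref{Phi}) give
\be
U^\nu(x)=\kappa P(0)\ln x+\frac{\kappa}{2\pi i}\int_{\re z=\delta}\frac{x^{-z}P(z)}{z^2\,\Phi(-z)}\,dz .
\label{mellin}
\ee
By Eq.~(\ref{growth}) the integral converges absolutely, and for $x\le1$ the contour can be closed to the left. The pole at $z=0$ cancels the logarithm and leaves the constant $\kappa[P'(0)+P(0)\Phi'(0)]$. We apply this twice.

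(a) Take $P=P_b$. Partial fractions and $\Phi(-m)=0$ show that $\Phi P_b$ is the transform of the density $\sum_jr_jP_b(-s_j)x^{s_j-1}$ on $(0,1)$, which has mass one. The pole at $z=-m$ contributes $c_m(bx)^m$. Since $L(bx,by)=L(x,y)+\kappa\ln b$, rescaling gives
\be
U^{\nu_{0,b}}=V+F_0(b)\quad\text{on }[0,b].
\label{one}
\ee
The case $V=0$ shows that $\omega=\omega_{0,1}$.

(b) Take $P(z)=z/[\Phi(s_k)(z-s_k)]$. Let $\pi_j$ be the probability density $s_jx^{s_j-1}$ on $(0,1)$, and $\pi_j^*$ the probability density $s_jx^{-s_j-1}$ on $(1,\infty)$. Partial fractions show that $\Phi P$ is the transform of the measure
\be
\lambda_k=\sum_jA_{jk}\pi_j-\pi_k^* ,
\ee
which has mass zero. Its potential equals $-\kappa/h_k$ on $[0,1]$. Moving the contour in Eq.~(\ref{mellin}) to $\re z=-s_j$ and inverting the transform gives
\be
\int\left(U^{\lambda_k}+\frac\kappa{h_k}\right)d\pi_j^*=\frac{\kappa}{\Phi(s_j)\Phi(s_k)(s_j+s_k)} .
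\label{pair}
\ee

Let $\tilde\lambda_k$ be the image of $\lambda_k$ under $x\mapsto\eps/x$. We have $L(\eps/x,\eps/y)=L(x,y)+\kappa\ln(\eps/xy)$ and $\int\ln y\,d\lambda_k=P'(0)=-1/h_k$. Therefore
\be
U^{\tilde\lambda_k}(\eps/x)=U^{\lambda_k}(x)+\kappa/h_k ,
\label{mirror}
\ee
and the potential of $\tilde\lambda_k$ vanishes on $[\eps,\infty)$.

\section{Soft-edge solution and proof of Theorem 1}\label{appB}

\emph{Part (i).} For $a=0$ use Eq.~(\ref{one}). For $a>0$, measure $x$ in units of $b$ and consider
\be
\nu=\nu_{0,b}+\sum_ku_k\tilde\lambda_k+\sum_kv_k\lambda_k .
\label{ansatz}
\ee
Equation (\ref{uv}) says that
\be
u_j=\eps^{s_j}\left[r_jP_b(-s_j)/s_j+(Av)_j\right],\qquad v_j=\eps^{s_j}(Au)_j .
\label{system}
\ee
Thus $u_j,v_j=O(\eps^{s_j})$. Also $|\lambda_k|\le s_k(\omega/h_1+\pi_1^*/s_1)$. The sums in Eq.~(\ref{ansatz}) are therefore dominated, and potentials may be computed term by term.

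The density of $\nu$ on $(0,\eps)$ and on $(1,\infty)$ is, respectively,
\[
\sum_j\left[r_jP_b(-s_j)+s_j(Av)_j-s_j\eps^{-s_j}u_j\right]x^{s_j-1},\qquad
\sum_js_j\left[\eps^{s_j}(Au)_j-v_j\right]x^{-s_j-1}.
\]
Both vanish by Eq.~(\ref{system}). On $(\eps,1)$ the same equations turn the density into Eq.~(\ref{soft}). So $\nu=\nu_{a,b}$, and it has mass one. By Appendix~\ref{appA}, its potential on the interval is $V+F_0(b)-\kappa\sum_kv_k/h_k$. Integrating this identity against $\omega_{a,b}$ identifies the constant with Eq.~(\ref{Fdef}).

Two measures of mass one and finite energy on $[a,b]$, whose potentials differ there by a constant, must coincide, because their difference has mass zero and $I=0$. This identifies $\nu_{a,b}$ with $\omega_{a,b}$ when $V=0$, and with $\mu$ when $[a,b]$ is the support of $\mu$.

\medskip
\emph{Part (ii).} The first statement now follows from Eq.~(\ref{MS}). The derivative
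\be
F_0'(b)=\frac\kappa b-\int xV'(bx)\,d\omega(x)
\label{F0p}
\ee
is strictly decreasing and changes sign, so $b_0$ is well defined. It satisfies $\sum_mmw_m=\kappa$. If $a=0$, then $b$ maximizes $F_0$ and $\mu=\nu_{0,b_0}$. For $\tau>0$ the density (\ref{hard}) is negative near zero, so there must be a gap.

For the converse, take $b=b_0$ and write $P=P_{b_0}$. Then $\kappa P(z)=\sum_mm^2w_m/(z+m)$. The identity
\[
\frac{z+1}{z+m}=\frac{1-s_1}{m-s_1}+\frac{(m-1)(z+s_1)}{(m-s_1)(z+m)}
\]
gives
\be
\kappa(z+1)P(z)=-\kappa(1-s_1)\tau+(z+s_1)Q(z),\qquad Q(z)=\sum_{m\ge2}\frac{m^2(m-1)w_m}{(m-s_1)(z+m)} .
\label{Q}
\ee
With $D(x)=x^2V''(x)\ge0$, we have $Q(z)=\int_0^1x^{z-1}q(x)\,dx$ for $\re z>-2$, where
\be
q(x)=\int\left[D(b_0xy)+s_1\int_0^1D(b_0xyt)\,t^{-s_1-1}dt\right]d\omega(y)\ \ge0 .
\label{q}
\ee
The Mellin transform of $\nu_{0,b_0}$, in units of $b_0$, is therefore
\[
\Phi(z)P(z)=-(1-s_1)\tau\,\frac{\Phi(z)}{z+1}+\frac{s_1}{\kappa}\,Q(z)\prod_{j\ge2}\frac{1+z/p_j}{1+z/s_j}.
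\]
For $\tau\le0$, each term is a product of transforms of positive measures. Hence $\nu_{0,b_0}\ge0$.

Since $P(z)=O(1/z)$, Eq.~(\ref{mellin}) can be differentiated, and $U^{\nu_{0,b_0}}$ is $C^1$ on $(0,\infty)$. The function $U^{\nu_{0,b_0}}-V$ is constant on $[0,b_0]$ and concave beyond, so it cannot rise above that constant. Thus Eq.~(\ref{EL}) holds and $\mu=\nu_{0,b_0}$.

\medskip
\emph{Part (iii).} Setting $z=0$ in Eq.~(\ref{Q}) gives
\be
(1-s_1)\tau=s_1Q(0)/\kappa-1 .
\label{tauQ}
\ee
The number $Q(0)$ depends on $\rho$ only through $b_0$. It grows from $0$ to $\infty$ with $b_0$, and $b_0\,\partial_{b_0}Q(0)=q(1)>0$. By Eq.~(\ref{F0p}), $b_0$ grows from $0$ to $\infty$, with positive derivative, as $\rho$ runs over the real line. This proves the claims about $\tau$. At $\tau=0$, setting $z=-s_2\in(-2,-1)$ in Eq.~(\ref{Q}) gives
\[
R=\frac{(s_2-s_1)\,Q(-s_2)}{\kappa(s_2-1)}>0 .\qquad\square
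\]

\section{Proof of Theorem 3}\label{appC}

For $V=x^2-\rho x$ we have $w_1=-\rho b\Phi(1)$ and $w_2=b^2\Phi(2)$. At $\tau=0$, Eq.~(\ref{tauQ}) and $w_1+2w_2=\kappa$ give $w_2=\kappa(2-s_1)/(2s_1)$ and $w_1=-2\kappa(1-s_1)/s_1$. Hence $\rho_c>0$ and
\be
\rho_c^2=\frac{8\kappa(1-s_1)^2}{s_1(2-s_1)}\,\frac{\Phi(2)}{\Phi(1)^2}.
\label{rho2}
\ee

Let $\Phi_0(z)=\Gamma(z+\frac12)/[\sqrt\pi\,\Gamma(z+1)]$, which is the product (\ref{Phi}) for the function $\pi\cot\pi z$. Define
\[
X(z)=1+\gamma\tan\pi z\,\cot\frac{\pi z}\theta,\qquad
Y(z)=\ln\frac{(z-\frac12)\,\Phi(z)}{(z-s_1)\,\Phi_0(z)},\qquad
Z(z)=\ln\frac{(s_1-z)\,\Phi(-z)}{(\frac12-z)\,\Phi_0(-z)} .
\]
The function $Y$ is analytic for $\re z\ge1$. In $Z$ the factors with $j=1$ cancel, so $Z$ is analytic for $\re z\le1$. We take both real on the real axis. By the lemma quoted in Appendix~\ref{appA}, both grow at most logarithmically in their half planes. On the common boundary,
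\be
X(1+it)=1+\gamma\tanh\pi t\;\frac{\sinh(2\pi t/\theta)+i\sin(2\pi/\theta)}{\cosh(2\pi t/\theta)-\cos(2\pi/\theta)}
\label{X}
\ee
has positive real part. Equation (\ref{Phi}) then gives $\ln X=\ln\kappa-Y-Z$ there, with the principal logarithm. In particular $Y(1)+Z(1)=\ln\kappa$.

Integrate against $1/[z(z-1)(z-2)]$ along this line, as a principal value. Close the contour to the right for $Y$ and to the left for $Z$; the constant contributes nothing. The result is
\[
\frac1{2\pi i}\,{\rm PV}\!\!\int_{1-i\infty}^{1+i\infty}\frac{\ln X(z)\,dz}{z(z-1)(z-2)}=\frac12\left[Y(2)-2Y(1)-Z(0)+\ln\kappa\right].
\]
Here $e^{Y(2)}=4\Phi(2)/(2-s_1)$, $e^{Y(1)}=\Phi(1)/(1-s_1)$ and $e^{Z(0)}=2s_1$. By Eq.~(\ref{rho2}), the right side equals $\ln(\rho_c/2)$. The left side is $-\pi^{-1}\int_0^\infty\arg X(1+it)\,dt/[t(1+t^2)]$. With Eq.~(\ref{X}), this proves Eq.~(\ref{rhoc}).

For each $t>0$, the $\gamma$-derivative of the arctangent has the sign of $\sin(2\pi/\theta)$. This is negative for $1<\theta<2$, zero for $\theta=2$ and positive for $\theta>2$. The integral tends to zero as $\gamma\to0$. As $\gamma\to\infty$, the arctangent tends monotonically to $\arctan[\sin(2\pi/\theta)/\sinh(2\pi t/\theta)]$. For $\theta\ne2$ the limiting integral diverges at $t=0$, which gives the stated ranges. $\square$

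\section{Proof of Theorem 4 and Eq.~(\ref{lin})}\label{appD}

The bounds $\zeta>1$ and $\alpha>3$ follow from Eq.~(\ref{ineq}). All estimates below are uniform for $(\gamma,\rho)$ near the limit point. The numbers $P_b(-s_j)$ and their $b$-derivatives are bounded uniformly in $j$, for $b$ in compact sets. We also use $\sum_jr_j/s_j=1$ and the identity
\be
b\,\partial_bP_b(z)=-zP_b(z)+z\,bF_0'(b)/\kappa ,
\label{dP}
\ee
which follows directly from Eq.~(\ref{P}).

\medskip
\emph{Localization.} Evaluating Eq.~(\ref{EL}) at the right edge gives
\[
F_0(b_0)\le\ell\le\ln(b-a)+\gamma\ln(b^\theta-a^\theta)-V(b).
\]
Hence $b$ stays bounded and $b-a$ stays away from zero. On such a set the series (\ref{F}) converges uniformly, so $F$ is jointly continuous in $(\eps,b,\gamma,\rho)$. At the critical point its only maximizer is $(0,b_0)$. Therefore $\eps\to0$ and $b-b_0\to0$.

\medskip
\emph{Expansion of $F$.} Since $v$ is linear in $e$,
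\be
F=F_0(b)-\kappa\sum_jd_j(\eps)P_b(-s_j),\qquad d_j=\frac{r_j}{s_j}\,\eps^{s_j}\sum_k\frac{(T+T^3+\cdots)_{kj}}{h_k}.
\ee
Separate the entry $T_{1j}$. The rest of the column has $\ell^1$ norm $O(\eps^{s_2}+\eps^{3s_1})$, which is $O(\eps^{s_2})$ by Eq.~(\ref{ineq}). Since $h_k\ge h_1$,
\be
d_j=\frac{\eta_1\eta_j}{s_1+s_j}\,\eps^{s_1+s_j}+O\!\left(\frac{r_j}{s_j}\,\eps^{s_2+s_j}\right).
\ee
It follows that $\sum_jd_j=O(\eps^{2s_1})$ and $\sum_{j\ge3}d_j=O(\eps^{s_1+s_3})$. This proves Eq.~(\ref{landau}).

\medskip
\emph{The gap.} At the maximizer, stationarity in $b$ at fixed $\eps$ gives
\be
F_0'(b)=\kappa\sum_jd_j\,\partial_bP_b(-s_j)=O(\eps^{2s_1}).
\label{stat}
\ee
Since $F_0''\le-\kappa/b^2$, we get $b-b_0=O(\eps^{2s_1})$. Replacing $b$ by $b_0$ at fixed $\eps$ thus changes $F$ by $O(\eps^{4s_1})$, which is $o(\eps^{s_1+s_2})$.

Put $\eps_*=(\eta_1\tau/\eta_2R)^\zeta$ and $\eps=y\eps_*$. The maximum of $F$ is at least $F(\eps_*b_0,b_0)$, so Eq.~(\ref{landau}) yields
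\[
[1+o(1)]\frac{y^{2s_1}}{2s_1}-[1+o(1)]\frac{y^{s_1+s_2}}{s_1+s_2}\ \ge\ \frac1{2s_1}-\frac1{s_1+s_2}-o(1).
\]
Without the error terms, the left side has its only maximum at $y=1$ and tends to $-\infty$ as $y\to\infty$. Hence $y\to1$. This is the first part of Eq.~(\ref{main}). It also shows that $\xi\sim\eta_2R\,\eps^{s_2}$.

We now know that $\eps^{2s_1}=o(\tau)$, so $P_b(-s_1)\sim-\tau$. By Eq.~(\ref{dP}), $\partial_bP_b(-s_1)=O(\tau)$, and Eq.~(\ref{stat}) improves to
\be
b-b_0=O(\eps^{s_1+s_2}).
\label{bb}
\ee
Moreover $\sum_{j\ge3}s_j|e_j|=O(\eps^{s_3})$ and $\|u-e\|_1=O(\eps^{2s_1}\|e\|_1)$. Therefore
\be
e/\xi,\ u/\xi\ \longrightarrow\ \big(-\Phi(s_1),\,\Phi(s_2),\,0,\,0,\dots\big)\quad\text{in }\ell^1 ,
\label{elim}
\ee
and for $e$ the convergence also holds with weights $s_j$.

\medskip
\emph{The free energy.} By Eq.~(\ref{one}), $E-\mathcal E(\nu_{0,b})=I(\mu-\nu_{0,b})$. Work in units of $b$. By Eq.~(\ref{ansatz}), the potential of $\mu-\nu_{0,b}$ on $[0,1]$ is a constant plus $\sum_ku_kU^{\tilde\lambda_k}$, and this sum vanishes on $[\eps,1]$. On $(0,\eps)$, the measure $\mu-\nu_{0,b}$ is the image of $-\sum_je_j\pi_j^*$ under $x\mapsto\eps/x$. Equations (\ref{pair}) and (\ref{mirror}) then give the exact formula
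\be
E-\mathcal E(\nu_{0,b})=\frac\kappa2\sum_{j,k}\frac{e_ju_k}{\Phi(s_j)\Phi(s_k)(s_j+s_k)} .
\ee
The coefficient of $e_ju_k$ in the sum is at most $s_j/h_1^2$. By Eq.~(\ref{elim}), the right side is asymptotic to
\[
\frac{\kappa\xi^2}{2}\left[\frac1{2s_1}-\frac2{s_1+s_2}+\frac1{2s_2}\right]=\frac{\kappa(s_2-s_1)^2}{4s_1s_2(s_1+s_2)}\,\xi^2 .
\]
It remains to replace $b$ by $b_0$. From Eq.~(\ref{one}) and the moments of $\nu_{0,b}$,
\be
\mathcal E(\nu_{0,b})=\frac12\Big[\sum_mw_mP_b(m)-F_0(b)\Big].
\label{E0}
\ee
This is analytic in $(b,\gamma,\rho)$, and Eq.~(\ref{dP}) shows that it is stationary at $b=b_0$. By Eq.~(\ref{bb}), $\mathcal E(\nu_{0,b})-E_0=O(\eps^{2s_1+2s_2})=o(\xi^2)$. This proves the second part of Eq.~(\ref{main}).

\medskip
\emph{The profile.} Equations (\ref{soft}) and (\ref{system}) give
\[
ay\,\sigma(ay)=\sum_js_ju_jy^{s_j}+\sum_js_j(Au)_j\,y^{-s_j}.
\]
For fixed $y>1$, the terms with $j\ge3$ in the first sum contribute $O(\eps^{s_3})=o(\xi)$. The second sum is a bounded linear functional of $u\in\ell^1$. Inserting Eq.~(\ref{elim}) gives Eq.~(\ref{profile}).

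\medskip
\emph{Linear statistics.} We may assume $\varphi(0)=0$, so that $|\varphi(x)|\le Cx$. The negative part of $\tilde\lambda_k$ lies in $(0,\eps)$. Its positive part has mass at most $(\eps/x)^{s_1}$ beyond $x$. Since $s_1<1$, we get $\int_0^1x\,d|\tilde\lambda_k|=O(\eps^{s_1})$, uniformly in $k$. Restricting Eq.~(\ref{ansatz}) to $(0,1)$ gives
\[
\int\varphi\,d(\mu-\nu_{0,b})=O\big(\eps^{s_1}\|u\|_1+\|v\|_1\big)=O(\eps^{s_1+s_2}).
\]
By Eq.~(\ref{hard}), $\int\varphi\,d\nu_{0,b}$ is Lipschitz in $b$, so Eq.~(\ref{bb}) allows us to replace $b$ by $b_0$. Finally $\eps^{s_1+s_2}\asymp\tau^{\alpha-1}$, which proves Eq.~(\ref{lin}). $\square$

\end{document}
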